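# Spectral Correlation with Polarization in Random Waveguides to All Orders in 1/g

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correlation of transmitted intensity with polarization and frequency shift is calculated in the isotropic random-matrix model of an absorbing waveguide. For many-channel samples much longer than the absorption length, its short, long, and infinite range components are obtained in closed form to all orders in the inverse conductance, together with all higher spectral moments. The components obey a parameter-free identity, and for localized waves they follow the modulus of the field correlation function rather than its square. At arbitrary length, the long range component is found exactly to first order in the inverse channel number $1/N$. It contains a constant $-1/N$, which has the sign and approximate size of a background seen in microwave experiments.

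---

Interference in a random medium correlates the intensity far beyond a single speckle spot, by an amount that grows as the dimensionless conductance $g$ falls [1,2]. Chabanov, Trégourès, van Tiggelen, and Genack [3] showed that rotating the polarizations of source and detector separates this correlation into three components, and they measured the frequency dependence of each. Their diagrammatic theory stops at order $1/g^2$. It also leaves unexplained a negative constant in the long range component, for which their estimate of the $C_0$ effect [4] has the wrong sign.

Results beyond perturbation theory are available at a single frequency. The three-term structure then follows from isotropy alone [2,5], and Brouwer [6] obtained the transmission statistics of absorbing waveguides through the localization crossover. At two frequencies, Beenakker, van Bemmel, and Brouwer [7] found the field correlation by analytic continuation in the absorption rate. They pointed out that this method cannot give mixed moments, the lowest of which is the intensity correlation. To our knowledge, the spectral intensity correlation has been derived in this geometry only as an expansion in $1/g$ within the diffusion approximation [8,9].

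In this Letter, we solve the two-frequency problem to all orders in $1/g$ for long absorbing waveguides, and extend the solution to any number of frequencies and polarizations. We then calculate the long range component at order $1/N$ without the diffusion approximation, for any length, absorption, and frequency shift. All results are analytic and refer to the following model.

We use the standard isotropic waveguide [6,7,10] with $N\ge2$ equivalent channels, polarizations included. Lengths are measured in units of the mean free path $\ell$, so the sample has length $s=L/\ell$ and $g=N/s$. Let $\gamma$ be the ratio of $\ell$ to the ballistic absorption length. Frequency enters through $\Omega_j=(\omega_j-\omega_1)\ell/v_0$, where $v_0$ is the channel velocity.

A slice $dx$ transmits with amplitude $1-z_jdx$, where $z_j=(1+\gamma)/2-i\Omega_j$. It reflects with amplitudes $-dW^\dagger$ and $dW$ on its two sides. The complex symmetric Brownian matrix $W$ is the same at all frequencies, with

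$$\langle dW_{ab}\,dW^*_{cd}\rangle=\epsilon(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})\,dx,\qquad \langle dW_{ab}\,dW_{cd}\rangle=0,\qquad \epsilon=\frac1{N+1}.$$

Adding slices at the output gives Itô equations for the reflection and transmission matrices,

$$dr_j=-2z_jr_j\,dx+dW-r_j\,dW^\dagger r_j,\qquad dt_j=-z_jt_j\,dx-r_j\,dW^\dagger t_j, \tag{1}$$

with $r_j(0)=0$ and $t_j(0)=1$. Reciprocity and passivity give $r_j=r_j^T$ and $\|r_j\|,\|t_j\|\le1$. A common shift of all $\Omega_j$ can be absorbed in the phase of $dW$.

Isotropic forward scattering is represented by independent, frequency-independent Haar unitary matrices $u$ and $v$ at the two ends. A source in the unit vector $a_j$ and a detector in the unit vector $e_j$ give the intensity $I_j=|e_j^\dagger u\phi_j|^2$, where $\phi_j=t_jva_j$.

We first fix the polarization dependence of $C=\langle I_1I_2\rangle/\langle I\rangle^2-1$. Let $F_S=|a_1^\dagger a_2|^2$ and $F_D=|e_1^\dagger e_2|^2$. For linear polarizers these equal $\cos^2\Delta\theta_S$ and $\cos^2\Delta\theta_D$, but elliptical states are equally allowed. Let $F(\Delta\nu)$ be the squared modulus of the normalized spectral field correlation function. Then, for every $N$, $L$, $\gamma$, and $\Delta\nu$,

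$$C=(F+A_1)F_SF_D+A_2(F_S+F_D)+A_3, \tag{2}$$

where, with $\mathcal N=N^4/(N^2-1)^2$,

$$\begin{aligned}
F+A_1&=\mathcal N\,[\,Q-2U/N+P/N^2\,],\\
A_2&=\mathcal N\,[\,(1+N^{-2})U-(P+Q)/N\,],\\
1+A_3&=\mathcal N\,[\,P-2U/N+Q/N^2\,].
\end{aligned} \tag{3}$$

Here $P$, $Q$, and $U$ are the averages of $\mathrm{tr}\,t_1t_1^\dagger\,\mathrm{tr}\,t_2t_2^\dagger$, $|\mathrm{tr}\,t_1t_2^\dagger|^2$, and $\mathrm{tr}\,t_1t_1^\dagger t_2t_2^\dagger$, each divided by $\langle\mathrm{tr}\,t_1t_1^\dagger\rangle^2$.

The argument is that of Refs. [2,5], applied to two frequencies. With $G_{jk}=\phi_k^\dagger\phi_j$, the fourth moment of $u$ [11] gives

$$(N^2-1)\langle I_1I_2\rangle=(1-F_D/N)\langle G_{11}G_{22}\rangle+(F_D-1/N)\langle|G_{12}|^2\rangle. \tag{4}$$

Averaging over $v$ turns the two averages on the right into $(1-F_S/N)P+(F_S-1/N)U'$ and $(1-F_S/N)U+(F_S-1/N)Q$, each multiplied by $\langle\mathrm{tr}\,t_1t_1^\dagger\rangle^2/(N^2-1)$. Here $U'$ is $U$ with $t_j$ replaced by $t_j^T$. Reversing the sample preserves the ensemble and transposes every $t_j$, so $U'=U$. Since $\langle I\rangle=\langle\mathrm{tr}\,t_1t_1^\dagger\rangle/N^2$, Eqs. (2) and (3) follow. At zero shift $P=Q$, so that $A_1=A_3$, as proposed in Ref. [3].

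Our main result is the value of these coefficients. Fix any $\gamma>0$, and define

$$q_0=\sqrt{\gamma(2+\gamma)},\qquad \tau=\frac1{(2+\gamma)g},\qquad \lambda_{jk}=\frac{(\Omega_j-\Omega_k)^2s}{2q_0^3}.$$

The diffusive absorption length is $L_a=\ell/q_0$. Let $N\to\infty$ with $\tau>0$ and the $\lambda_{jk}$ held at arbitrary values, and write $\lambda=\lambda_{12}$ and $w=\sqrt{\tau^2+\lambda^2}$. Then $F=e^{-2\lambda}$ and

$$\begin{aligned}
F+A_1&=\sqrt F\,\Big(\cosh w-\frac\lambda w\sinh w\Big),\\
A_2&=\sqrt F\;\frac\tau w\,\sinh w,\\
1+A_3&=\sqrt F\,\Big(\cosh w+\frac\lambda w\sinh w\Big),
\end{aligned} \tag{5}$$

with errors $O(N^{-1/2})$. For $\gamma\ll1$, the parameters are $\tau=1/2g$ and $\lambda=(2\pi\Delta\nu)^2LL_a^3/8D^2$, where $D=v_0\ell/2$ is the diffusion coefficient.

Equation (5) is the case $n=2$ of a formula for any fixed number of intensities,

$$\frac{\langle I_1\cdots I_n\rangle}{\langle I\rangle^n}=\sum_{\pi,\pi'}\Big(\prod_je_j^\dagger e_{\pi(j)}\Big)\big[e^{\tau\mathcal T-\Lambda}\big]_{\pi\pi'}\Big(\prod_ja_{\pi'(j)}^\dagger a_j\Big)+O(N^{-1/2}). \tag{6}$$

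The sum runs over permutations of $n$ objects. The entry $\mathcal T_{\pi\pi'}$ is 1 if $\pi$ and $\pi'$ differ by a transposition and 0 otherwise. The matrix $\Lambda$ is diagonal, with $\Lambda_\pi=\sum_j\lambda_{j\pi(j)}$. The operator $\mathcal T$ is familiar from products of large random matrices [12]. It describes the exchange of partners between waves, while $\Lambda$ describes their dephasing.

To derive Eq. (6), we extend the evolution equations of Ref. [6] to unequal frequencies and to individual incident waves. We condition on $v$, which does not change the overlaps of the sources. For matrices $M$ and $M'$, the covariance of $W$ implies

$$\begin{gathered}
dW\,M\,dW^\dagger=dW^\dagger M\,dW=\epsilon\,(\mathrm{tr}\,M+M^T)\,dx,\\
\mathrm{tr}(M\,dW)\,\mathrm{tr}(M'dW^\dagger)=\epsilon\,\mathrm{tr}[M(M'+M'^T)]\,dx.
\end{gathered} \tag{7}$$

Besides $G_{jk}$, we need

$$\rho_{jk}=\epsilon\,\mathrm{tr}\,r_jr_k^\dagger,\quad Y_{jk}^{lm}=\epsilon\,\mathrm{tr}\,r_jr_k^\dagger r_lr_m^\dagger,\quad H_{jk}^{lm}=\phi_k^\dagger r_lr_m^\dagger\phi_j,\quad B^j_{mk}=\phi_m^\dagger r_j\phi_k^*.$$

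Put $b_{jk}=z_j+z_k^*$ and $\beta_{jk}=b_{jk}-\rho_{jk}$, and let a dot denote the Itô drift. Contracting every pair of factors by Eq. (7) gives

$$\dot\rho_{jk}=1-2b_{jk}\rho_{jk}+\rho_{jk}^2+\epsilon\,(Y_{jk}^{jk}-1), \tag{8a}$$

$$\dot G_{jk}=-\beta_{jk}G_{jk}+\epsilon H_{jk}^{jk}, \tag{8b}$$

$$\begin{aligned}\dot Y_{jk}^{lm}\simeq{}&-(\beta_{jk}+\beta_{lk}+\beta_{lm}+\beta_{jm})Y_{jk}^{lm}+\rho_{jk}+\rho_{lk}+\rho_{lm}+\rho_{jm}\\&-(\rho_{jk}+\rho_{lm})(\rho_{lk}+\rho_{jm}),\end{aligned} \tag{8c}$$

$$\dot H_{jk}^{lm}\simeq-(\beta_{lk}+\beta_{lm}+\beta_{jm})H_{jk}^{lm}+(1-\rho_{lk}-\rho_{jm}+Y_{jk}^{lm})\,G_{jk}, \tag{8d}$$

$$\dot B^j_{mk}\simeq-(\beta_{jm}+\beta_{jk})B^j_{mk}. \tag{8e}$$

Equations (8a) and (8b) are exact. The terms omitted from the others come from $M^T$ in Eq. (7). Because $\|r_j\|\le1$, they are bounded by a constant times $\epsilon$, multiplied in Eqs. (8d) and (8e) by the norms of the two vectors.

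By the noise rate of a variable we mean the growth rate of its quadratic variation. By Eq. (7), it is at most a constant times $\epsilon^2$ for $\rho$ and $Y$. For $G$, $H$, and $B$, it is at most a constant times $\epsilon$ times the squared norms of the two vectors. The only covariation needed explicitly is

$$dG_{jk}\,dG_{lm}=\epsilon\,\big[\,G_{jm}H_{lk}^{jm}+B^j_{mk}(B^m_{jl})^*+(jk\leftrightarrow lm)\,\big]\,dx. \tag{9}$$

For a random variable, $X=O(\eta)$ will mean that $\langle|X|^p\rangle^{1/p}\le c_p\,\eta$ for every $p\ge1$, uniformly in $N$ and in $0\le x\le s$.

The sample length is of order $N$, so terms of order $1/N$ in the drift of $G$ accumulate. We first remove the dependence on $\rho$ from its leading drift, using a corrector of the kind employed in the perturbed test function method [13]. Let $q_{jk}=(b_{jk}^2-1)^{1/2}$, with positive real part, and $\bar R_{jk}=b_{jk}-q_{jk}$. Then

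$$1-2b_{jk}\rho+\rho^2=(1-\bar R_{jk}\rho)(\bar R_{jk}-\rho)/\bar R_{jk}. \tag{10}$$

Since $\Omega_j=O(N^{-1/2})$, we have $\bar R_{jk}=\bar R+O(N^{-1/2})$ with $\bar R=1+\gamma-q_0<1$. Thus $|1-\bar R_{jk}\rho_{jk}|$ is bounded away from zero. Also, with $\vartheta=(1+\gamma)/q_0$,

$$q_{jk}=q_0-i\vartheta(\Omega_j-\Omega_k)+\lambda_{jk}/s+O(N^{-3/2}).$$

We rescale $\phi_j\to e^{(q_0/2-i\vartheta\Omega_j)x}\phi_j$, which leaves the normalized intensities unchanged, and define

$$\Gamma_{jk}=\frac{G_{jk}}{1-\bar R_{jk}\rho_{jk}}.$$

By Eqs. (8a), (8b), and (10), the terms of order unity in its drift cancel, leaving

$$\dot\Gamma_{jk}=-\frac{\lambda_{jk}}s\,\Gamma_{jk}+\epsilon\,\frac{H_{jk}^{jk}+\bar R_{jk}(Y_{jk}^{jk}-1)\,\Gamma_{jk}}{1-\bar R_{jk}\rho_{jk}}+\dots \tag{11}$$

The remainder includes the covariations involving $\rho$, and is bounded by a constant times $N^{-3/2}|\phi_j||\phi_k|$.

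Now $\Gamma_{jj}$ lies between two constant multiples of $|\phi_j|^2$. Its drift and noise rate are therefore at most constants times $\epsilon\Gamma_{jj}$ and $\epsilon\Gamma_{jj}^2$. Itô's formula gives $\partial_x\langle\Gamma_{jj}^p\rangle\le c_p\epsilon\langle\Gamma_{jj}^p\rangle$. Since $\epsilon s$ is bounded, $|\phi_j|=O(1)$ throughout the sample.

The remaining variables relax quickly, as they do at a single frequency [6]. Put $\eta=N^{-1/2}+e^{-q_0x/2}$. Suppose that $X(0)$ is bounded, that the noise rate of $X$ is $O(1/N)$, and that $\dot X=-\alpha X+O(\eta)$ for a constant $\alpha$ with $\mathrm{Re}\,\alpha\ge q_0$. Variation of constants then gives $X=O(\eta)$, by Minkowski's inequality for the drift and the Burkholder–Davis–Gundy inequality for the noise. We apply this four times.

1. By Eqs. (8a) and (10), $X=(\rho_{jk}-\bar R_{jk})/(1-\bar R_{jk}\rho_{jk})$ has $\alpha=2q_{jk}$. Hence $\rho_{jk}=\bar R+O(\eta)$ and $\beta_{jk}=q_0+O(\eta)$.
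2. By Eq. (8c), $X=Y-\bar Y$ has $\alpha=4q_0$, where $\bar Y=\bar R(1-\bar R)/q_0$.
3. After the rescaling, $\dot G=O(\eta)$. By Eq. (8d), $X=H_{jk}^{lm}-hG_{jk}$ has $\alpha=2q_0$, where $h=(1-2\bar R+\bar Y)/2q_0$.
4. By Eq. (8e) and the rescaling, $X=B$ has $\alpha=q_0$.

Using $2q_0=\bar R^{-1}-\bar R$ and $2(1+\gamma)=\bar R^{-1}+\bar R$, we find

$$\bar Y=\frac{2\bar R^2}{1+\bar R},\qquad h=\frac{\bar R}{(1+\bar R)^2}=\frac1{2(2+\gamma)}.$$

Equations (9) and (11) now close:

$$\begin{aligned}
\dot\Gamma_{jk}&=(\epsilon c-\lambda_{jk}/s)\,\Gamma_{jk}+\epsilon\,O(\eta),\\
d\Gamma_{jk}\,d\Gamma_{lm}&=\epsilon\,[\,2h\,\Gamma_{jm}\Gamma_{lk}+O(\eta)\,]\,dx,
\end{aligned} \tag{12}$$

with $c=h+\bar R(\bar Y-1)/(1-\bar R^2)=-2\bar R^2/(1+\bar R)^2$. The vector of moments $m_\pi=\langle\prod_j\Gamma_{j\pi(j)}\rangle$ therefore obeys

$$\partial_xm=(n\epsilon c-\Lambda/s+2h\epsilon\,\mathcal T)\,m+\epsilon\,O(\eta),\qquad m_\pi(0)=\prod_ja_{\pi(j)}^\dagger a_j.$$

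The matrix on the right is $O(1/s)$, while $\int_0^s\epsilon\eta\,dx=O(N^{-1/2})$ and $2h\epsilon s=\tau+O(1/N)$. Thus

$$m(s)=e^{n\epsilon cs}\,e^{\tau\mathcal T-\Lambda}\,m(0)+O(N^{-1/2}).$$

At $x=s$ we have $G_{jk}=(1-\bar R^2)\Gamma_{jk}+O(N^{-1/2})$. To relative order $1/N$ in $\prod_j|\phi_j|^2$, the average over $u$ is given by Wick's rule [11]:

$$N^n\Big\langle\prod_jI_j\Big\rangle_u=\sum_\pi\prod_j\big(e_j^\dagger e_{\pi(j)}\big)G_{j\pi(j)}+O(1/N).$$

Division by the $n$th power of the mean intensity removes the factors $1-\bar R^2$ and $e^{\epsilon cs}$, and proves Eq. (6). The first line of Eq. (12) also gives $F=e^{-2\lambda}$. For $n=2$, the matrix exponential is $e^{-\lambda}\exp\begin{pmatrix}\lambda&\tau\\ \tau&-\lambda\end{pmatrix}$, whose entries are those of Eq. (5).

Known limits provide checks. For $\gamma\ll1$, the factor $e^{\epsilon cs}$ is the suppression $e^{-L/2N\ell}$ of the mean transmission [6,7]. At zero shift, $A_2=\sinh\tau$ and $A_1=A_3=\cosh\tau-1$, which begin with the strong-absorption values $1/2g$ and $1/8g^2$ [6]. For identical frequencies and polarizations, Eq. (6) gives $n!\,e^{n(n-1)\tau/2}$, the moments of Rayleigh speckle with a log-normal mean [6].

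At nonzero shift, Eq. (5) has several consequences. Taking the determinant of the matrix exponential gives

$$(1+A_3)(F+A_1)-A_2^2=F. \tag{13}$$

All four functions can be measured with parallel and crossed polarizers, so Eq. (13) can be tested without knowing $g$, $D$, or $L_a$.

The equality of $A_1$ and $A_3$ is broken at every nonzero shift, since

$$A_3-A_1=2\lambda e^{-\lambda}\Big(\frac{\sinh w}{w}-\frac{\sinh\lambda}{\lambda}\Big)>0.$$

For $\lambda\to\infty$, the tails are $A_2\simeq\tau/2\lambda$, $A_3\simeq\tau A_2$, and $A_1\simeq A_2^2$. The infinite range tail thus exceeds the long range tail once $\tau>1$.

Deep in the localized regime, $\tau\to\infty$ at fixed $\lambda$,

$$1+C\simeq\tfrac12\,e^\tau\sqrt{F(\Delta\nu)}\;(1+F_S)(1+F_D). \tag{14}$$

All three components then follow the modulus of the field correlation function, whereas field factorization gives its square.

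We now turn to samples of arbitrary fixed length $s$, with any $\gamma\ge0$ and any shift $\Omega=\Omega_1-\Omega_2$. Write $b=b_{12}=1+\gamma-i\Omega$ and $q=(b^2-1)^{1/2}$, and define

$$\sigma(x)=\frac{\sinh qx}q,\qquad \chi(x)=\cosh qx+b\,\sigma(x).$$

A subscript 0 denotes $\Omega=0$, and $\mu=\chi_0-\sigma_0$. We show that

$$NA_2=\frac{\mu^2(s)-\chi_0^2(s)+2\int_0^s[1+2\gamma\sigma_0^2(y)]\,|\chi(s-y)|^2\,dy}{|\chi(s)|^2}-1+O(N^{-1/2}). \tag{15}$$

Here we use the vectors $\phi_j$ without rescaling. By Gronwall's inequality, $\rho$ differs from the solution of the noiseless Eqs. (8) at $\epsilon=0$ by $O(1/N)$, and the other variables differ by $O(N^{-1/2})$. Since $\chi'=b\chi-\sigma$ and $\sigma'=\chi-b\sigma$, that solution has

$$\rho_{12}=R\equiv\sigma/\chi,\qquad R'=\chi^{-2},\qquad \beta_{12}=\chi'/\chi,\qquad G_{12}=a_2^\dagger a_1/\chi,\qquad B=0.$$

The flow keeps $|R|\le1$, so $\chi$ has no zeros. To leading order, $F=\chi_0^2(s)/|\chi(s)|^2$.

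Substitute $Y_{21}^{12}=R_0^2+J/(\chi_0^2|\chi|^2)$ and $H_{21}^{12}=(a_1^\dagger a_2)K/(\chi_0^2\chi)$ into Eqs. (8c) and (8d). They become

$$J'=\mu^2|\chi|^2(R+R^*),\qquad K'=\mu^2\chi/\chi^*+J/\chi^{*2},\qquad J(0)=K(0)=0. \tag{16}$$

By Eq. (8b), $\chi_0G_{jj}-1$ is a martingale of size $O(N^{-1/2})$ plus a term $O(1/N)$. Equation (9) therefore gives

$$\chi_0^2(s)\,\mathrm{cov}(G_{11},G_{22})=\frac{F_S\,\mathcal I}N+O(N^{-3/2}),\qquad \mathcal I=2\,\mathrm{Re}\int_0^sK\,dR.$$

Setting $F_D=0$ in Eq. (4) and comparing with Eq. (2), we obtain $NA_2=\mathcal I-F+O(N^{-1/2})$ and $A_3=O(N^{-3/2})$.

To evaluate $\mathcal I$, integrate Eq. (16) and interchange the order of integration, using

$$2\,\mathrm{Re}\int_y^s[R^*(x)-R^*(y)]\,dR(x)=|R(s)-R(y)|^2.$$

With $f(y)=\chi(y)[R(s)-R(y)]$, the result is

$$\mathcal I=\int_0^s\mu^2\;2\,\mathrm{Re}\big[f\,(\chi^{-1}+Rf)^*\big]\,dy. \tag{17}$$

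The addition formulas for hyperbolic functions give $f=\sigma(s-y)/\chi(s)$ and $\chi^{-1}+Rf=\chi(s-y)/\chi(s)$. We now insert $2\,\mathrm{Re}\,\sigma\chi^*=2(1+\gamma)|\chi|^2-(|\chi|^2)'$ and integrate by parts. Because $(1+\gamma)\mu^2-\mu\mu'=1+2\gamma\sigma_0^2$, this yields Eq. (15). The constant $-1$ is the boundary term at the input face.

Without absorption or frequency shift, Eq. (15) gives $NA_2=\frac23(1+s)-2+\frac13(1+s)^{-2}$. This is negative for short samples, as found in Ref. [14]. In the diffusive limit with $L/L_a=3.6$, it gives $A_2=0.57/g$, the value used in Ref. [3].

For $\Omega\ne0$ we have $\kappa\equiv\mathrm{Re}\,q>q_0$. Letting $s\to\infty$ in Eq. (15) gives

$$A_2=\frac1{N\kappa}\Big(1+\frac\gamma{\kappa^2-q_0^2}\Big)-\frac1N. \tag{18}$$

For $\gamma,|\Omega|\ll1$, the first term reduces to the diffusion result [8,9]. The second is a negative constant, independent of frequency and absorption. Without absorption, for example, $NA_2=|\Omega|^{-1/2}-1+O(|\Omega|^{1/2})$. The constant is an offset from the diffusive curve rather than a true plateau: for $|\Omega|\to\infty$, $\kappa\to1+\gamma$ and the two terms cancel.

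Boundary corrections of this order appear in diffusion theory, where they depend on an extrapolation length [9]. Hsu *et al.* [15] added a constant shift empirically to describe simulated correlations of total transmission. Equation (15) derives the constant from a wave model with no adjustable parameter.

For the microwave sample of Ref. [3], $N=84$. The predicted offset is $-0.012$, and the reported one is $-0.015$. A negative background of about the observed size thus arises without any $C_0$ mechanism. Closer agreement should not be expected, since internal reflection and near-field effects also enter at order $1/N$. The model has no term of that order in $A_3$, and so does not explain the positive background of $0.007$ reported there. That sample, with $L/L_a=3.6$, is also too short for a quantitative test of Eq. (5).

In conclusion, the three components of the intensity correlation with polarization have been obtained as functions of frequency shift for long absorbing waveguides, from diffusive to localized transport. They depend only on the conductance, the absorption per mean free path, and the field correlation function, and they are tied together by Eq. (13). All higher spectral and polarization moments follow from a single matrix exponential. At arbitrary length, the long range component contains a constant $-1/N$ comparable to the measured negative background. The all-orders solution relies on absorption, and the corresponding problem for a lossless waveguide is not solved here.

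---

[1] S. Feng, C. Kane, P. A. Lee, and A. D. Stone, Phys. Rev. Lett. **61**, 834 (1988).

[2] P. A. Mello, E. Akkermans, and B. Shapiro, Phys. Rev. Lett. **61**, 459 (1988).

[3] A. A. Chabanov, N. P. Trégourès, B. A. van Tiggelen, and A. Z. Genack, Phys. Rev. Lett. **92**, 173901 (2004). Numerical values are quoted from the September 2003 preprint, cond-mat/0309114.

[4] B. Shapiro, Phys. Rev. Lett. **83**, 4733 (1999).

[5] G. Cwilich, L. S. Froufe-Pérez, and J. J. Sáenz, Phys. Rev. E **74**, 045603(R) (2006).

[6] P. W. Brouwer, Phys. Rev. B **57**, 10526 (1998).

[7] C. W. J. Beenakker, K. J. H. van Bemmel, and P. W. Brouwer, Phys. Rev. E **60**, R6313 (1999).

[8] R. Pnini and B. Shapiro, Phys. Lett. A **157**, 265 (1991); M. C. W. van Rossum and Th. M. Nieuwenhuizen, Rev. Mod. Phys. **71**, 313 (1999).

[9] P. Sebbah, R. Pnini, and A. Z. Genack, Phys. Rev. E **62**, 7348 (2000).

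[10] C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[11] P. W. Brouwer and C. W. J. Beenakker, J. Math. Phys. **37**, 4904 (1996); B. Collins and P. Śniady, Commun. Math. Phys. **264**, 773 (2006).

[12] A. De Luca, C. Liu, A. Nahum, and T. Zhou, arXiv:2312.17744.

[13] J.-P. Fouque, J. Garnier, G. Papanicolaou, and K. Sølna, *Wave Propagation and Time Reversal in Randomly Layered Media* (Springer, New York, 2007).

[14] A. García-Martín, F. Scheffold, M. Nieto-Vesperinas, and J. J. Sáenz, Phys. Rev. Lett. **88**, 143901 (2002).

[15] C. W. Hsu, A. Goetschy, Y. Bromberg, A. D. Stone, and H. Cao, Phys. Rev. Lett. **115**, 223901 (2015), Supplemental Material.
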